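\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Elliptic Genus of K3 Surfaces and\\ Exterior Powers of the Mathieu Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Creutzig and H\"ohn showed, by a computer calculation with character tables, that the actions of
all finite symplectic groups on the complex elliptic genus of K3 surfaces are restrictions of one
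virtual module for the Mathieu group $M_{24}$.

We prove this, and their more general extension theorem, by a short interpolation argument which
needs neither a computer nor a character table. The module can be taken to be an integral
polynomial in the exterior powers of the $24$-dimensional permutation representation, so it also
extends to the symmetric group $S_{24}$ and to the Conway group ${\rm Co}_0$.
\end{abstract}

\section{Introduction}

The Mathieu groups meet K3 surfaces in two places: in the classification of finite symplectic
automorphism groups and in the Fourier coefficients of the elliptic genus. This note concerns a
theorem of Creutzig and H\"ohn~\cite{CH} which connects the two.

\subsection{Mathieu groups and K3 surfaces}

Mukai~\cite{Mukai} proved that a finite group of symplectic automorphisms of a K3 surface embeds
in the point stabilizer $M_{23}$ of $M_{24}$. Eguchi, Ooguri and Tachikawa~\cite{EOT} later found
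dimensions of $M_{24}$-representations in the expansion of the elliptic genus in $\mathcal N=4$
characters. Gannon~\cite{Gannon} established the existence of the graded module predicted by this
Mathieu moonshine.

\subsection{The equivariant elliptic genus}

For a holomorphic vector bundle $E$ on a K3 surface $X$, write $\chi(X,E)$ for the virtual vector
space $\sum_i(-1)^iH^i(X,E)$. With $T$ the tangent bundle, the complex elliptic genus is
\begin{equation}\label{genus}
\chi_y(q,\mathcal LX)=(-y)^{-1}\,\chi\Bigl(X,\ \Lambda_yT^*\otimes\bigotimes_{n\geq1}
\bigl(\Lambda_{yq^n}T^*\otimes\Lambda_{y^{-1}q^n}T\otimes S_{q^n}(T^*\oplus T)\bigr)\Bigr).
\end{equation}
If a finite group $H$ acts on $X$, each coefficient of this series is a virtual $H$-module.

\subsection{Results and Organization}

Our aim is a simple proof of the following result \cite[Corollary~2.7]{CH}
(see Corollary~\ref{cor:genus}).

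\begin{introthm}[Creutzig--H\"ohn]
There is a bigraded virtual rational $M_{24}$-module whose restriction to $H$ is
$\chi_y(q,\mathcal LX)$, for every K3 surface $X$ and every finite group $H$ of symplectic
automorphisms of $X$.
\end{introthm}

Creutzig and H\"ohn deduce it from an extension theorem for what they call virtual Mukai
representations \cite[Theorem~2.4]{CH}. They form one lattice from the characters of Mukai's
eleven maximal groups and another from those of $M_{24}$, verify with Magma that the two coincide,
and obtain rationality from the Schur indices of $M_{24}$. For the elliptic genus alone there is a
second route, which combines their comparison of twining genera \cite[Theorem~4.3]{CH} with the
congruences between modular forms proved by Gannon.

We use neither route. In Section~\ref{sec:Mukai} we prove the extension theorem in a stronger form
(Theorem~\ref{thm:main}). Let $P=\Q^{24}$ be the permutation representation of $M_{24}$.

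\begin{introthm}
Every virtual Mukai representation is the restriction of a polynomial with integer coefficients in
$\Lambda^1P,\ldots,\Lambda^{24}P$.
\end{introthm}

The proof is Newton interpolation on the set $\{1,\ldots,8\}$ of element orders. The interpolating
functions are products of factors each vanishing at one order, a device which goes back to
Blichfeldt~\cite{Bl} (see also~\cite{CK}). Their leading values are controlled by the fact,
familiar from modular character theory, that eigenvalues modulo $p$ determine the prime-to-$p$
part of the order of an element. The divisions required are justified by averaging over subgroups,
as Mukai does for the character of $P$.

In Section~\ref{sec:genus} we apply this to the elliptic genus. There we also recall the short
argument of~\cite{CH} for its vertex algebra module structure.

\section{Symplectic groups and exterior powers}\label{sec:Mukai}

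An automorphism of a K3 surface is symplectic if it fixes a non-zero holomorphic $2$-form. Define
$\varepsilon$ on $I=\{1,\ldots,8\}$ by
\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
\varepsilon(n)&24&8&6&4&4&2&3&2
\end{array}
\]
We start from the same classical results as~\cite{CH}.

\begin{thm}[Nikulin~\cite{Nikulin}, Mukai~\cite{Mukai}]\label{thm:classical}\leavevmode
\begin{enumerate}
\item A symplectic automorphism of finite order $n>1$ has $n\leq8$ and exactly $\varepsilon(n)$
fixed points.
\item An element of $M_{23}$ of order $n\in I$ fixes exactly $\varepsilon(n)$ of the $24$ letters.
\item Up to isomorphism, the finite symplectic automorphism groups of K3 surfaces are the
subgroups of eleven groups $H_1,\ldots,H_{11}\subset M_{23}$. Among these are $L_2(7)$, $A_6$ and
$F_{384}$, of orders $168$, $360$ and $384$, as well as $A_{4,4}=(S_4\times S_4)\cap A_8$ and
$T_{48}\cong{\rm GL}_2(\F_3)$.
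\end{enumerate}
\end{thm}

\begin{defi}
Let $N$ be the group of functions $f\colon I\to\Z$ such that $g\mapsto f(\ord g)$ is a virtual
character of each $H_i$.
\end{defi}

A \emph{virtual Mukai representation} in the sense of~\cite{CH} consists of rational virtual
characters $\rho_i$ of the $H_i$ whose values are given by one function of the element order,
common to all $i$. Rational character values are integers, so this function lies in $N$.

For $n\in I$ choose $g_n\in M_{23}$ of order $n$ and set
\[
\lambda_k(n)=\tr(g_n\,|\,\Lambda^kP),\qquad k=1,\ldots,24.
\]
Thus $\lambda_1=\varepsilon$. Up to sign, the $\lambda_k(n)$ are the coefficients of the
characteristic polynomial of $g_n$. They are determined by the traces
$\tr(g_n^j\,|\,P)=\varepsilon(n/\gcd(n,j))$, hence do not depend on the choice of $g_n$. The ring
of functions $A=\Z[\lambda_1,\ldots,\lambda_{24}]$ is therefore contained in $N$.

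\begin{thm}\label{thm:main}
One has $N=A$. In particular, for every virtual Mukai representation $(\rho_i)$ there is a virtual
rational representation $\mu$ of $M_{24}$ whose restriction to $H_i$ has character $\rho_i$ for
all~$i$.
\end{thm}

The proof rests on two lemmas about the following numbers. For $n\in I$, consider the $m\in I$
with $m>n$ for which $m/n$ is a power of a prime $p$, and let $c_n$ be the product of the
corresponding $p$-parts of $\varepsilon(n)-\varepsilon(m)$:
\[
\begin{array}{c|l|l|l}
n&m&\varepsilon(n)-\varepsilon(m)&c_n\\ \hline
1&2,3,4,5,7,8&16,18,20,20,21,22&16\cdot9\cdot4\cdot5\cdot7\cdot2=40320\\
2&4,6,8&4,6,6&4\cdot3\cdot2=24\\
3&6&4&4\\
4&8&2&2
\end{array}
\]
For $n\geq5$ the product is empty and $c_n=1$.

\begin{lem}\label{lem:construct}
For each $n\in I$ there is $a_n\in A$ with $a_n(n)=c_n$ and $a_n(m)=0$ for all $m>n$.
\end{lem}

\noindent{\bf Proof:}
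For $m>n$, let $d_m$ be the greatest common divisor of the numbers $\lambda_k(n)-\lambda_k(m)$,
$1\leq k\leq24$. A suitable integral linear combination $b_m\in A$ of the functions
$\lambda_k-\lambda_k(m)$ satisfies $b_m(n)=d_m$ and $b_m(m)=0$.

If a prime $p$ divides $d_m$, then $g_n$ and $g_m$ have the same characteristic polynomial
modulo~$p$. A cycle of length $l$ contributes the factor $t^l-1$, so the roots of this polynomial
in $\overline{\F}_p$ generate a group whose order is the prime-to-$p$ part of the order of the
permutation. Hence $m/n$ is a power of~$p$.

Thus $d_m=1$ unless $m/n$ is a power of a prime $p$, in which case $d_m$ is a power of $p$
dividing $\lambda_1(n)-\lambda_1(m)=\varepsilon(n)-\varepsilon(m)$. So $\prod_{m>n}d_m$ divides
$c_n$, and we can take for $a_n$ an integral multiple of $\prod_{m>n}b_m$.
\qed

\begin{lem}\label{lem:divide}
If $f\in N$ and $f(m)=0$ for all $m>n$, then $c_n$ divides $f(n)$.
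\end{lem}

\noindent{\bf Proof:}
Let $Q$ be a subgroup of some $H_i$ and let $g\in H_i$ centralize $Q$. The average of $f(\ord gh)$
over $h\in Q$ is the trace of $g$ on the $Q$-invariants of a virtual representation. It is
rational and an algebraic integer, so
\begin{equation}\label{average}
\sum_{h\in Q}f(\ord gh)\equiv0\pmod{|Q|}.
\end{equation}
We take $g=1$ unless stated otherwise. We will use the subgroup $A_4\times A_4$ of $A_{4,4}$ and
the semidihedral Sylow $2$-subgroup
\[
S=\langle r,s\mid r^8=s^2=1,\ srs=r^3\rangle
\]
of ${\rm GL}_2(\F_3)$. Since $(r^js)^2=r^{4j}$, the group $S$ has five involutions, and
$\langle r^2,rs\rangle$ is a quaternion group of order~$8$. For $n\geq5$ there is nothing to
prove.

\smallskip
\emph{Case $n=4$.} The subgroups $\langle r\rangle$ and $\langle r^2,rs\rangle$ show that $8$
divides both $f(1)+f(2)+2f(4)$ and $f(1)+f(2)+6f(4)$. Hence $2\mid f(4)$.

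\smallskip
\emph{Case $n=3$.} In $A_4\times A_4$, take $g$ of order $3$ in the first factor and $Q$ of
order~$4$ in the second. The coset $gQ$ consists of $g$ and three elements of order $6$. Hence
$4\mid f(3)$.

\smallskip
\emph{Case $n=2$.} Taking instead $g$ of order $2$ and $Q$ of order $3$ gives $3\mid f(2)$. The
subgroups $(\Z/2\Z)^4\subset A_4\times A_4$ and $S$ show that $16$ divides both $f(1)+15f(2)$ and
$f(1)+5f(2)$, so $8\mid f(2)$. Hence $24\mid f(2)$.

\smallskip
\emph{Case $n=1$.} Taking $Q=H_i$ shows that $f(1)$ is divisible by
${\rm lcm}(168,360,384)=40320$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Suppose $f\in N$ vanishes at all $m>n$, which is no condition for $n=8$. By
Lemma~\ref{lem:divide}, $f(n)/c_n$ is an integer. With $a_n$ as in Lemma~\ref{lem:construct}, the
function $f-(f(n)/c_n)\,a_n$ lies in $N$ and vanishes at all $m\geq n$. Doing this for
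$n=8,7,\ldots,1$ writes any $f\in N$ as an integral combination of $a_1,\ldots,a_8$. Thus
$f=F(\lambda_1,\ldots,\lambda_{24})$ for an integral polynomial $F$, and
$\mu=F(\Lambda^1P,\ldots,\Lambda^{24}P)$ has the required restrictions. It is defined over $\Q$
because $P$ is.
\qed

\begin{rem}\label{rem:more}
1.\ The functions $a_n$ form a triangular basis of $N$. So $N$ has index
$40320\cdot24\cdot4\cdot2$ in $\Z^8$, in agreement with the machine calculation in
\cite[Remark~2.6]{CH}.

2.\ The representation $P$ extends to $S_{24}$. It is also the restriction to the standard
subgroup $M_{24}\subset{\rm Co}_0$ of the rational span of the Leech lattice. Therefore $\mu$
extends to a virtual rational representation of each of these groups. In particular, the
characters of rational representations of ${\rm Co}_0$, restricted through this subgroup, span all
of $N$, whereas a sublattice of index two is reported in \cite[Section~2]{CH}. For the modules of
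Mathieu moonshine, an extension to ${\rm Co}_0$ is due to Gannon \cite[Theorem~C]{Gannon}.
\end{rem}

\section{Application to the elliptic genus}\label{sec:genus}

We now return to the series~\eqref{genus} and describe its two module structures.

\subsection{The virtual $M_{24}$-module}

Let $W$ be a finite dimensional algebraic representation of ${\rm GL}(2,\C)$ and $E_W$ the bundle
associated by $W$ to the tangent bundle. Write $\chi(g;X,E_W)$ for the trace of an automorphism $g$
on $\chi(X,E_W)$. The next lemma is a standard consequence of the fixed point formula, used in the
same way in~\cite{CH}.

\begin{lem}\label{lem:lefschetz}
For a symplectic automorphism $g$ of finite order $n$ of a K3 surface $X$, the number
$\chi(g;X,E_W)$ is an integer $f_W(n)$ depending only on $W$ and $n$.
\end{lem}

\noindent{\bf Proof:}
For $n=1$ this follows from Riemann--Roch, as $c_1(X)=0$ and $c_2(X)=24$. For $n>1$, the
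eigenvalues of $g$ at a fixed point $x$ are $\zeta_x^{\pm1}$ with $\zeta_x$ a primitive $n$-th root
of unity. The holomorphic Lefschetz formula~\cite{AB} reads
\begin{equation}\label{lefschetz}
\chi(g;X,E_W)=\sum_{x\in X^g}
\frac{\tr\bigl({\rm diag}(\zeta_x,\zeta_x^{-1})\,|\,W\bigr)}{2-\zeta_x-\zeta_x^{-1}}.
\end{equation}

All pairs $\{\zeta,\zeta^{-1}\}$ of primitive $n$-th roots occur equally often. This is known, and
can be seen as follows. Only $n=5,7,8$ need attention. Then $w=(2-\zeta-\zeta^{-1})^{-1}$ generates
a cyclic extension of $\Q$ of degree $d=2$ or $3$. Let $\sigma$ generate its Galois group. For
trivial $W$, formula~\eqref{lefschetz} says $u(\sigma)w=2$, where $u$ is the polynomial of degree
less than $d$ whose coefficients are the multiplicities of the pairs. The non-zero number
$(\sigma-1)w$ is thus annihilated by $u(\sigma)$, and also by $1+\sigma+\cdots+\sigma^{d-1}$. Since
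$1+t+\cdots+t^{d-1}$ is irreducible, it divides $u$, so the multiplicities are equal.

As there are $\varepsilon(n)$ fixed points, the sum~\eqref{lefschetz} depends only on $W$ and $n$
and is Galois invariant. Being a value of a virtual character, it is an integer.
\qed

\begin{cor}\label{cor:genus}
There is a series in $q$ and $y^{\pm1}$ of virtual rational $M_{24}$-modules which restricts to the
virtual $H$-module $\chi_y(q,\mathcal LX)$, for every K3 surface $X$, every finite group $H$ of
symplectic automorphisms of $X$ and every embedding $H\hookrightarrow M_{23}$.
\end{cor}

\noindent{\bf Proof:}
Each coefficient of~\eqref{genus} is $-\chi(X,E_W)$ for some $W$ independent of $X$. Every $H_i$
acts symplectically on some K3 surface, so $f_W\in N$. Theorem~\ref{thm:main} gives a virtual
rational $M_{24}$-module with trace $f_W(n)$ on all elements of $M_{23}$ of order $n\in I$. By
Lemma~\ref{lem:lefschetz}, its restriction to $H$ has the same character as $\chi(X,E_W)$.
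\qed

\medskip
By Remark~\ref{rem:more}, the corollary also holds for $S_{24}$ and ${\rm Co}_0$. As in~\cite{CH},
the extension is not unique, and nothing is asserted about its traces on the classes of $M_{24}$
which do not come from symplectic automorphisms.

\subsection{The vertex algebra module}

For completeness we include the other main result of~\cite{CH}. It is independent of
Section~\ref{sec:Mukai}, and the argument is theirs, phrased in sheaf cohomology.

Let $G={\rm SL}(2,\C)$ and $U=\C^2$. Let $V$ be the vertex operator superalgebra of free fermions
of weight $1/2$ and free bosons of weight $1$, each family spanning a copy of $U\oplus U^*$. Let
$M$ be its Ramond module. The group $G$ acts compatibly on $V$ and $M$, and as a bigraded
$G$-module $M$ is the tensor product in~\eqref{genus} with $U$ in place of $T$. The generators of
the standard free field realization of the $\mathcal N=4$ super Virasoro algebra of central charge
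$6$ are quadratic expressions contracted with the duality pairing or the determinant (see, e.g.,
\cite[Section~2]{Song}). They therefore lie in $V^G$.

\begin{prop}[Creutzig--H\"ohn]
With the normalizing factor $(-y)^{-1}$ of~\eqref{genus}, the elliptic genus of a K3 surface is the
graded character of a natural virtual module for $V^G$, and hence for its $\mathcal N=4$
subalgebra.
\end{prop}

\noindent{\bf Proof:}
The modes of $V^G$ commute with $G$, so $M=\bigoplus_{r\geq0}S^rU\otimes M_r$ with $V^G$-modules
$M_r={\rm Hom}_G(S^rU,M)$. The sum is finite in each bidegree. The holomorphic $2$-form reduces the
structure group of $T$ to $G$, and the bundle associated to $M$ is
$\underline M=\bigoplus_rS^rT\otimes M_r$. Hence
$H^i(X,\underline M)=\bigoplus_rH^i(X,S^rT)\otimes M_r$ is a $V^G$-module for each $i$. The
alternating sum of these modules gives~\eqref{genus}.
\qed

\end{document}
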